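\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,vmargin={3cm,3cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\map}{\mathfrak{m}}
\newcommand{\WP}{\mathrm{WP}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}

\begin{document}

\title{\bf Volumes of irreducible metric maps via the shortest cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Budd proved that the volume of essentially $\beta$-irreducible metric maps of genus $g$ with $n$ faces of given circumferences is a polynomial obeying string and dilaton equations. He also showed that in genus $0$ and $1$ it is a Weil--Petersson volume in disguise, and he found the generating functions in every genus. His proof takes a scaling limit of the enumeration of discrete irreducible maps. We give a short direct proof of these results. Cutting a metric map along its shortest contractible cycle expresses the $\beta$-derivative of the volume as a sum of products of smaller volumes. Polynomiality and the string and dilaton equations follow by induction from Kontsevich's formula at $\beta=0$. The generating functions follow because the moments in which they are expressed are first integrals of this differential equation.
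\end{abstract}

\section{Introduction}

How much volume does a space of metric maps lose when short cycles are forbidden?
Without any constraint, the volume of metric maps with prescribed genus and face circumferences is Kontsevich's polynomial \cite{Kon}, whose coefficients are intersection numbers on the moduli space of curves.
Budd \cite{Budd} discovered that the volume remains polynomial if contractible cycles are required to have length at least $\beta$.
Moreover, for $\beta=2\pi$ and genus at most one, a change of variables turns it into Mirzakhani's Weil--Petersson volume \cite{Mir1,Mir2}.

The proof in \cite{Budd} goes through discrete maps.
Planar maps with a girth or irreducibility constraint had been counted by Bernardi \& Fusy \cite{BF} and Bouttier \& Guitter \cite{BG}.
A separate paper \cite{BuddPol} extends the count to even maps of any genus without leaves, and shows that it is polynomial in the face degrees and in the irreducibility parameter.
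In \cite{Budd} the lattice counts are then shown to converge to the volumes, and the leading order is extracted from each of the discrete generating functions.
Bouttier, Guitter \& Manet \cite{BGM} have since derived the discrete polynomials bijectively in genus $0$. We know of no other proof in general genus.

Here we avoid discrete maps altogether by letting $\beta$ vary.
The maps that are lost when $\beta$ increases to $\beta+\rmd\beta$ are those whose shortest contractible cycle has length in that interval.
Cutting along this cycle gives a planar map and a map of genus $g$, both again without short cycles.
The result is a quadratic recursion (Proposition~\ref{prop:rec}), and the rest of the proof consists of differentiating explicit expressions.

The cut itself has several precedents.
The closest is the substitution relation of \cite[Section 3.1]{BG}, extended to higher genus in \cite{BuddPol}, which passes from irreducibility parameter $d-1$ to $d$.
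Our recursion is an infinitesimal version of it, and Lemmas~\ref{lem:unique} and~\ref{lem:glue} correspond to the non-overlap and encircling arguments there.
Planar $2\pi$-irreducible maps with faces of circumference $2\pi$ also occur as the restricted polyhedra of closed string field theory \cite{SZ,KKS}, where the boundary of their parameter space is known to consist of glued pairs (see the review \cite{SenZ}).
The factor $b\,\rmd b$ in the recursion is that of Mirzakhani's integration formula \cite{Mir1} and its ribbon graph analogue \cite{ABC}, and volumes of hyperbolic surfaces with a systole cutoff are studied in \cite{FV}.
The uncrossing of a minimal cut with its translates is a standard device for transitive graphs \cite{Mader,Watkins}.
We have not found the recursion, or its solution by first integrals, in the literature.

\subsection{Definition of the volumes}

A \emph{metric map} of genus $g$ is a graph cellularly embedded in the closed oriented surface of genus $g$, with all vertex degrees at least three and a positive length on each edge, up to orientation-preserving homeomorphism.
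Its faces are labeled by $[n]=\{1,\ldots,n\}$, and $\alpha_i$ denotes the circumference of face $i$.
We always assume that $(g,n)$ is \emph{stable}, meaning $n\geq1$ and $2g-2+n>0$.
A map is \emph{cubic} if all degrees equal three, in which case it has $E=6g-6+3n$ edges, and \emph{rooted} if an oriented edge is distinguished.
The measure $\mu=\mu_{g,n}$ on metric maps is obtained by summing $\frac{1}{2E}\rmd\theta_1\cdots\rmd\theta_E$ over all rooted cubic maps, where the $\theta_e$ are the edge lengths, and forgetting the root.

Let $\tilde\map$ be the lift of a metric map $\map$ to the universal cover of the surface, so that $\tilde\map=\map$ if $g=0$.
The \emph{girth} $\sigma(\map)$ is the smallest length of a simple cycle of $\tilde\map$.
One calls $\map$ \emph{essentially $\beta$-irreducible} if $\sigma(\map)\geq\beta$ and every simple cycle of length $\beta$ in $\tilde\map$ bounds a face.
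The volume $V^{(\beta)}_{g,n}(\alpha)$ of \cite{Budd} is the density of $\alpha=(\alpha_1,\ldots,\alpha_n)\in[\beta,\infty)^n$ under the restriction of $\mu$ to these maps.

It is convenient to fix a version of this density.
For each cubic map the linear map $\theta\mapsto\alpha$ has rank $n$. Indeed, the coefficients of a linear relation among the $\alpha_i$ would change sign across every edge, and so vanish around a trivalent vertex.
Hence $\mu=\int\mu_\alpha\,\rmd\alpha$, with $\mu_\alpha$ a finite measure on the maps with circumferences $\alpha$.
Since $\{\sigma=\beta\}$ is $\mu$-negligible, we may take
\begin{equation}\label{eq:version}
V^{(\beta)}_{g,n}(\alpha)=\mu_\alpha(\sigma\geq\beta),\qquad 0\leq\beta\leq\min_i\alpha_i .
\end{equation}
As for any density, polynomiality is meant up to a null set of $\alpha$, after which $V^{(\beta)}_{g,n}$ denotes the polynomial.

\subsection{Main results}

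The next three statements are the main results of \cite{Budd}.

\begin{theorem}\label{thm:poly}
For $\beta\geq0$ and stable $(g,n)$, the volume $V^{(\beta)}_{g,n}(\alpha)$ is a homogeneous polynomial of degree $3g-3+n$ in $\beta^2,\alpha_1^2,\ldots,\alpha_n^2$. For each $\beta$ it is symmetric and of degree $3g-3+n$ in $\alpha_1^2,\ldots,\alpha_n^2$. It obeys the string and dilaton equations
\begin{align}
V^{(\beta)}_{g,n+1}(\alpha,0)&=\frac12\sum_{j=1}^n\int_\beta^{\alpha_j}\alpha_jV^{(\beta)}_{g,n}(\alpha)\,\rmd\alpha_j,\label{eq:string}\\
\frac{\partial^2V^{(\beta)}_{g,n+1}}{\partial\alpha_{n+1}^2}(\alpha,0)&=\frac12(2g-2+n)\,V^{(\beta)}_{g,n}(\alpha).\label{eq:dilaton}
\end{align}
For $g\geq1$, the volume $V^{(\beta)}_{g,1}(\alpha_1)$ does not depend on $\beta$ and is a rational multiple of $\alpha_1^{6g-4}$.
\end{theorem}

Let $V^{\WP}_{g,n}(L_1,\ldots,L_n)$ be the Weil--Petersson volume of the moduli space of genus-$g$ hyperbolic surfaces with geodesic boundaries of lengths $L_i$, with the convention $V^{\WP}_{1,1}=(L_1^2+4\pi^2)/48$.

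\begin{corollary}\label{cor:wp}
If $g\leq1$ and $L_i^2=\alpha_i^2-4\pi^2$, then $V^{(2\pi)}_{g,n}(\alpha)=2^{2-2g-n}\,V^{\WP}_{g,n}(L)$.
\end{corollary}

In higher genus the comparison requires generating functions.
Fix $\alpha_0=\beta$ and $\alpha_1,\ldots,\alpha_d\geq\beta$, put $L_i=\sqrt{\alpha_i^2-\beta^2}$, and define
\begin{align*}
F^{(\beta)}_g&=\sum_{n\geq1}\frac1{n!}\sum_{i_1,\ldots,i_n=0}^dx_{i_1}\cdots x_{i_n}\,V^{(\beta)}_{g,n}(\alpha_{i_1},\ldots,\alpha_{i_n}),\\
F^{\WP}_g&=\sum_{n\geq0}\frac{2^{2-2g-n}}{n!}\sum_{i_1,\ldots,i_n=0}^dx_{i_1}\cdots x_{i_n}\,V^{\WP}_{g,n}(L_{i_1},\ldots,L_{i_n}).
\end{align*}
Volumes with $2g-2+n\leq0$ are zero by convention, and $\beta=2\pi$ is understood in all quantities labeled WP.
With $J_1$ and $I_0$ the usual Bessel functions, let
\begin{equation}\label{eq:Z}
Z(r)=\frac{2\sqrt r}{\beta}J_1(\beta\sqrt r)-\sum_{i=0}^dx_i\,I_0(L_i\sqrt r),
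\end{equation}
where the first term is $r$ if $\beta=0$.
Let $R$ be the power series in $x_0,\ldots,x_d$ without constant term that solves $Z(R)=0$. The \emph{moments} are $M^{(\beta)}_0=M^{\WP}_0=1/\partial_{x_0}R$ and, for $p\geq1$,
\begin{equation}\label{eq:Mrec}
M^{(\beta)}_p=M^{(\beta)}_0\Big(\frac{(\beta/2)^{2p}}{p!}+\partial_{x_0}M^{(\beta)}_{p-1}\Big),\qquad M^{\WP}_p=M^{\WP}_0\,\partial_{x_0}M^{\WP}_{p-1}.
\end{equation}
We write $\langle\kappa_1^m\tau_{d_1}\cdots\tau_{d_n}\rangle_g=\int_{\Mbar_{g,n}}\kappa_1^m\psi_1^{d_1}\cdots\psi_n^{d_n}$, which is zero unless $2g-2+n>0$ and $m+\sum d_i=3g-3+n$. For $g\geq2$ we set
\begin{equation*}
\mathcal P_g(m_1,\ldots,m_{3g-3})=\sum_{\sum_{k\geq2}(k-1)n_k=3g-3}\langle\tau_2^{n_2}\tau_3^{n_3}\cdots\rangle_g\prod_{k\geq2}\frac{(-m_{k-1})^{n_k}}{n_k!}.
\end{equation*}

\begin{theorem}\label{thm:gf}
With $M_p=M_p^{(\beta)}$ we have $F^{(\beta)}_g=2^{g-1}\Phi_g$, where
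\begin{equation}\label{eq:Phi}
\Phi_0=\frac12\int_0^RZ(r)^2\rmd r,\quad\Phi_1=-\frac{\log M_0}{24},\quad\Phi_g=M_0^{2-2g}\,\mathcal P_g\Big(\frac{M_1}{M_0},\ldots,\frac{M_{3g-3}}{M_0}\Big)\quad(g\geq2).
\end{equation}
The same formulas with $\beta=2\pi$ and $M_p=M_p^{\WP}$ give $F_g^{\WP}$.
\end{theorem}

We deduce all of this from the following recursion. Put $c_0=\frac12$ and $c_g=1$ for $g\geq1$.

\begin{proposition}\label{prop:rec}
For almost every $\alpha$ and all $0\leq\beta\leq\min_i\alpha_i$, the volumes \eqref{eq:version} satisfy
\begin{equation}\label{eq:rec}
V^{(\beta)}_{g,n}(\alpha)=V^{(0)}_{g,n}(\alpha)-c_g\sum_{I\sqcup J=[n]}\int_0^\beta V^{(b)}_{0,|I|+1}(\alpha_I,b)\,V^{(b)}_{g,|J|+1}(\alpha_J,b)\,b\,\rmd b.
\end{equation}
\end{proposition}

\noindent\textbf{Classical input.}
We use the following results, none of which involves irreducibility. All of them are also used in \cite{Budd} to prove Theorem~\ref{thm:gf}.
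The first is Kontsevich's formula \cite[Section 3]{Kon} for the unconstrained volumes,
\begin{equation}\label{eq:Kon}
V^{(0)}_{g,n}(\alpha)=2^{g-1}\sum_{d_1,\ldots,d_n\geq0}\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g\prod_{i=1}^n\frac{(\alpha_i^2/4)^{d_i}}{d_i!}.
\end{equation}
Next, $\langle\tau_0^3\rangle_0=1$, $\langle\tau_1\rangle_1=\frac1{24}$, and for $2g-2+n>0$ (with $\tau_{-1}=0$) one has \cite[Section 2]{Wit}
\begin{equation}\label{eq:Wit}
\Big\langle\tau_0\prod_{i=1}^n\tau_{d_i}\Big\rangle_g=\sum_{j=1}^n\Big\langle\tau_{d_j-1}\prod_{i\neq j}\tau_{d_i}\Big\rangle_g,\qquad\Big\langle\tau_1\prod_{i=1}^n\tau_{d_i}\Big\rangle_g=(2g-2+n)\Big\langle\prod_{i=1}^n\tau_{d_i}\Big\rangle_g.
\end{equation}
The two standard facts that we need about Weil--Petersson volumes are recalled in Section~\ref{sec:wp}.

\medskip\noindent\textbf{Example.}
For $(g,n)=(1,2)$ only $I=\{1,2\}$ contributes to \eqref{eq:rec}. With $V_{0,3}^{(b)}=\frac12$ and $V^{(b)}_{1,1}(b)=b^2/96$ we get $V^{(\beta)}_{1,2}=V^{(0)}_{1,2}-\beta^4/768$, in agreement with \cite[Table 1]{Budd}.

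\section{From the shortest cycle to the volumes}

\subsection{Uniqueness of the shortest cycle}

Let $\map$ be a metric map on a surface $S$.
A \emph{region} is a finite non-empty set $A$ of faces of $\tilde\map$. If $g=0$ we require that it does not contain face $n$.
Let $\partial A$ be the set of edges with exactly one side in $A$, and $|\partial A|$ their total length.
The set $\partial A$ is non-empty and has even degree at every vertex, so it contains a simple cycle.
Conversely, every simple cycle is the boundary of exactly one region, and that region fills a disc. Hence
\[
\sigma(\map)=\min_A|\partial A|.
\]
We call the minimizers \emph{optimal}. Their boundaries are precisely the shortest cycles, and there are finitely many of them up to deck transformations.
Checking one edge at a time gives, for regions with $A\cap B\neq\emptyset$,
\begin{equation}\label{eq:submod}
|\partial(A\cup B)|+|\partial(A\cap B)|\leq|\partial A|+|\partial B|.
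\end{equation}
Call $\map$ \emph{generic} if it is cubic and its edge lengths are linearly independent over $\Q$. Almost every map is generic.

\begin{lemma}\label{lem:unique}
In a generic map, an optimal region is disjoint from its images under non-trivial deck transformations, and there are no optimal regions other than it and these images.
\end{lemma}
\begin{proof}
By \eqref{eq:submod}, the union of two intersecting optimal regions is optimal.
Let $A$ be optimal and let $B\supseteq A$ be an optimal region that is maximal for inclusion.
If a translate $hB$ meets $B$, then $B\cup hB$ is optimal, so $hB=B$.
A power of $h$ then fixes a face. The deck group is torsion-free and acts freely on faces, so $h=1$.
This proves the first claim.

It follows that the open disc filled by $A$ projects injectively onto a component $U$ of $S\setminus K$, where $K$ is the projection of $\partial A$. Every edge of $K$ borders $U$.
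Let $A'$ be a second optimal region, with corresponding $U'$ and $K'$.
Since $|\partial A'|=|\partial A|$, linear independence forces $K'=K$.
If $U'=U$, then $A'$ is a translate of $A$.
Otherwise every edge of $K$ has $U$ on one side and $U'$ on the other.
Then all vertices of $K$ have even degree, hence degree two, and $S$ consists of the two discs $U,U'$ glued along the circle $K$.
So $g=0$ and one of $A,A'$ contains face $n$, which is excluded.
\end{proof}

\subsection{Cutting and gluing}

Suppose that $\map$ is generic with girth $b<\min_i\alpha_i$, and let $A$ and $U$ be as above.
Let $I$ be the set of labels of the faces in $A$, and $J=[n]\setminus I$.
We \emph{cut} $\map$ into two pieces.
The planar map $\map_0$ is the part of $\tilde\map$ on or inside the cycle $\partial A$, with the outside as a new face $*$.
The genus-$g$ map $\map_1$ is obtained from $\map$ by deleting everything in $U$, which becomes a face $*$.
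In both pieces we erase the vertices of degree two.
Neither piece is a single cycle, because no face of $\map$ has circumference $b$, so both are cubic.
As $\map_0$ and $\tilde\map_1$ are subgraphs of $\tilde\map$ containing $\partial A$, the pair $(\map_0,\map_1)$ is \emph{admissible} in the following sense:
\begin{quote}
$\map_0$ is a cubic planar metric map with faces $I\cup\{*\}$, and $\map_1$ is a cubic genus-$g$ metric map with faces $J\cup\{*\}$, where $n\in J$ if $g=0$. In both maps the girth and the circumference of $*$ equal $b$, and all other circumferences exceed $b$.
\end{quote}

Conversely, take any admissible pair.
The contour of $*$, in $\map_0$ or lifted to $\tilde\map_1$, contains a simple cycle. That cycle has length at least $b$, so it is the entire contour.
In particular, the complement of the face $*$ in $\map_0$ is a closed disc of perimeter $b$.
Given a point on each of the two contours, we can \emph{glue} this disc into the face $*$ of $\map_1$, preserving lengths and orientation and matching the two points.

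\begin{lemma}\label{lem:glue}
The map glued from an admissible pair has girth $b$.
\end{lemma}
\begin{proof}
Let $A$ be the region formed by one lift of the disc, so $|\partial A|=b$, and let $B$ be any region.
If $B$ meets a translate $hA$, then $\partial(B\cap hA)$ lies in a copy of $\map_0$ and so has length at least $b$.
By \eqref{eq:submod}, $|\partial(B\cup hA)|\leq|\partial B|$.
Absorbing in turn the finitely many translates that meet $B$, we reach a region whose boundary lies in $\tilde\map_1$ and is no longer than $\partial B$. Thus $|\partial B|\geq b$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:rec}}

To dispose of symmetries we mark a point $p$, not a vertex, on the contour of $U$ in $\map$, and the corresponding point on the contour of $*$ in each piece.
The combinatorial type of such a pointed map is a rooted map, the root being the edge through $p$ with $U$ (or $*$) on its left.
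Rooted maps have no automorphisms, so the lengths of the segments into which the vertices and $p$ divide the graph are global coordinates on each type.
Let $\mu^\bullet$ be the sum over types of the Lebesgue measures in these coordinates.
Since $\mu$ averages over the $2E$ rootings and the contour has length $b$, integrating out the position of $p$ turns $\mu^\bullet$ into $b\,\mu$. This applies to $\map$ and to both pieces.

Let $\theta$ and $\theta'$ be the coordinates of the pointed maps $\map$ and $\map_1$.
For $\map_0$, let $0<p_1<\cdots<p_k<b$ be the positions of the vertices along the contour of $*$, measured from $p$. Let $\eta$ consist of $p_1,\ldots,p_k$ and the lengths of the edges off this contour.
Then $\mu^\bullet=\rmd\eta\,\rmd b$ for $\map_0$.
As $b$ is determined by $\theta'$, a pointed admissible pair has coordinates $(\theta',\eta)$.

Gluing subdivides the edges of $\map_1$ at the positions $p_i$ and adds the edges of $\map_0$ that are off the contour.
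The result is cubic, except on finitely many hyperplanes where two vertices, or a vertex and $p$, collide.
Once the order of all these points along the edges is fixed, $\theta$ is an integer linear function of $(\theta',\eta)$, and its inverse expresses $(\theta',\eta)$ as an integer linear function of $\theta$.
The Jacobian is therefore $\pm1$.
In particular almost every pair glues to a generic map, and by Lemmas~\ref{lem:unique} and~\ref{lem:glue} cutting that map returns the pair.
So, up to null sets, cutting is a bijection from the pointed maps with $\sigma<\min_i\alpha_i$ to the pointed admissible pairs, and it sends $\mu^\bullet$ to $\rmd\theta'\rmd\eta$.

Let $\rho_I(\alpha,b)$ be the joint density of $(\alpha,\sigma)$ under $\mu$, on the maps with $\sigma<\min_i\alpha_i$ whose optimal region has label set $I$.
Pushing both sides of the bijection forward to $(\alpha,b)$ gives
\[
b\,\rho_I(\alpha,b)=b\,V^{(b)}_{0,|I|+1}(\alpha_I,b)\cdot b\,V^{(b)}_{g,|J|+1}(\alpha_J,b).
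\]
Hence, for fixed $\beta$ and almost every $\alpha\in[\beta,\infty)^n$,
\[
V^{(0)}_{g,n}(\alpha)-V^{(\beta)}_{g,n}(\alpha)=\mu_\alpha(\sigma<\beta)=\sum_I\int_0^\beta\rho_I(\alpha,b)\,\rmd b .
\]
For $g=0$ the sum is restricted to $n\notin I$, which by symmetry is half of the full sum. This is \eqref{eq:rec}.
For almost every $\alpha$ it holds for all rational $\beta\leq\min_i\alpha_i$ at once. Both sides are left-continuous in $\beta$, so it then holds for all $\beta\leq\min_i\alpha_i$.\qed

\subsection{Proof of Theorem~\ref{thm:poly}}

We use induction on $2g-2+n$.
In a non-zero term of \eqref{eq:rec} the values of this quantity for the two factors are positive and add up to $2g-2+n$.
Suppose that each factor agrees with a polynomial for almost all circumferences and all values of the irreducibility parameter up to and including the smallest circumference.
By Fubini's theorem these polynomials may be inserted in \eqref{eq:rec}, and together with \eqref{eq:Kon} this gives the same property for $V^{(\beta)}_{g,n}$.
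In the variables
\[
s=\beta^2/4,\qquad a_i=\alpha_i^2/4,\qquad v_{g,n}(a)=2^{1-g}\,V^{(\beta)}_{g,n}(\alpha),
\]
where the dependence of $v_{g,n}$ on $s$ is implicit, the recursion becomes
\begin{equation}\label{eq:flow}
\partial_sv_{g,n}(a)=-c_g\sum_{I\sqcup J=[n]}v_{0,|I|+1}(a_I,s)\,v_{g,|J|+1}(a_J,s),\qquad v_{g,n}\big|_{s=0}=\sum_{d_1,\ldots,d_n}\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g\prod_{i}\frac{a_i^{d_i}}{d_i!}.
\end{equation}
So $v_{g,n}\in\Q[s,a]$ is symmetric in $a$ and homogeneous of degree $(|I|-2)+(3g-2+|J|)+1=3g-3+n$.
Its part of that degree in $a$ alone is the unconstrained volume, which is non-zero.
If $n=1$ or $(g,n)=(0,3)$, the sum over $I$ vanishes. This gives the last claim of the theorem, and also $v_{0,3}=1$.

Equations \eqref{eq:string} and \eqref{eq:dilaton} now read
\begin{equation}\label{eq:sd}
v_{g,n+1}(a,0)=\sum_{j=1}^n\int_s^{a_j}v_{g,n}(a)\,\rmd a_j,\qquad\partial_yv_{g,n+1}(a,y)\big|_{y=0}=(2g-2+n)\,v_{g,n}(a).
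\end{equation}
At $s=0$ they are \eqref{eq:Wit}, so it suffices to compare $s$-derivatives.
Apply \eqref{eq:flow} to $v_{g,n+1}(a,y)$ and separate the terms in which $y$ occurs in a factor $v_{0,3}(a_j,s,y)=1$. For $g=0$ each of these appears twice, cancelling $c_0$. Dropping the second subscripts in the products, we get
\[
\partial_sv_{g,n+1}(a,y)=-\sum_{j=1}^nv_{g,n}(a)\big|_{a_j=s}-c_g{\sum_{I\sqcup J=[n]}}^{\!\!\!\prime}\;\Big(v_0(a_I,s,y)\,v_g(a_J,s)+v_0(a_I,s)\,v_g(a_J,s,y)\Big),
\]
where the primed sum runs over the partitions that contribute to \eqref{eq:flow} for $(g,n)$.
The induction hypothesis \eqref{eq:sd} applies to every factor containing $y$.

Set $y=0$. The integral over the argument that equals $s$ is $\int_s^s=0$, so the right-hand side becomes
\[
-\sum_jv_{g,n}(a)\big|_{a_j=s}+\sum_j\int_s^{a_j}\partial_sv_{g,n}(a)\,\rmd a_j=\partial_s\sum_j\int_s^{a_j}v_{g,n}(a)\,\rmd a_j.
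\]
If instead we apply $\partial_y$ at $y=0$, the first sum disappears and each partition acquires the factor $(|I|-1)+(2g-1+|J|)=2g-2+n$. The result is $(2g-2+n)\,\partial_sv_{g,n}$. This proves \eqref{eq:sd}.\qed

\section{Generating functions for the metric maps}

\subsection{The recursion as a differential equation}

We work with formal series in $t_0,t_1,\ldots$ whose homogeneous parts are polynomials with coefficients in $\Q[s]$.
Let $H_g$ be obtained from $\sum_{n\geq1}v_{g,n}/n!$ by replacing each monomial $\prod_{i=1}^na_i^{d_i}/d_i!$ with $\prod_{i=1}^nt_{d_i}$. Then
\begin{equation}\label{eq:times}
F^{(\beta)}_g=2^{g-1}H_g\qquad\text{at}\qquad s=\frac{\beta^2}4,\quad t_k=\sum_{i=0}^dx_i\frac{(\alpha_i^2/4)^k}{k!}.
\end{equation}
The derivation $D=\sum_k\frac{s^k}{k!}\partial_{t_k}$ replaces $v_{g,n}(a)$ by $v_{g,n+1}(a,s)$ in this sum. So \eqref{eq:flow} says that
\begin{equation}\label{eq:pde}
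\partial_sH_g=-c_g\,DH_0\;DH_g,\qquad H_g\big|_{s=0}=G_g(t):=\sum_{n}\frac1{n!}\sum_{d_1,\ldots,d_n}\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g\,t_{d_1}\cdots t_{d_n}.
\end{equation}
This system determines the $H_g$ order by order in $s$, so it is enough to exhibit a solution.

\subsection{First integrals}

To write \eqref{eq:Z} in the variables $t_k$, put
\[
e_k(r)=\sum_{j\geq0}\frac{(-s)^j}{j!}\frac{r^{k+j}}{(k+j)!},\qquad Z(r)=e_1(r)-\sum_{k\geq0}t_k\,e_k(r).
\]
Then $e_1(r)=\sqrt{r/s}\,J_1(2\sqrt{sr})$, and the binomial theorem gives $\sum_k\frac{a^k}{k!}e_k(r)=I_0(2\sqrt{(a-s)r})$.
So $Z$ specializes to \eqref{eq:Z} under \eqref{eq:times}. The case $a=s$ of this identity and the definition of $e_k$ give
\begin{equation}\label{eq:dZ}
DZ(r)=-1,\qquad\partial_sZ(r)=-\int_0^rZ(u)\,\rmd u.
\end{equation}
Let $R=t_0+\cdots$ solve $Z(R)=0$, and define
\begin{equation}\label{eq:M}
Z_k=(\partial_r^kZ)(R),\qquad M_p=\sum_{k=0}^p\frac{s^{p-k}}{(p-k)!}\,Z_{k+1}.
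\end{equation}
Note that $Z_0=0$ and that $M_0=Z_1$ has constant term $1$. Let $\Phi_g$ be given by \eqref{eq:Phi} with these $Z$, $R$ and $M_p$.

\begin{lemma}\label{lem:flow}
For all $g\geq0$ we have $\partial_s\Phi_g=-c_g\,D\Phi_0\,D\Phi_g$.
\end{lemma}
\begin{proof}
Put $Y=\int_0^RZ(r)\,\rmd r$. By \eqref{eq:dZ} and $Z(R)=0$,
\[
D\Phi_0=-Y,\qquad\partial_s\Phi_0=-\int_0^RZ(r)\int_0^rZ(u)\,\rmd u\,\rmd r=-\tfrac12Y^2,
\]
which settles $g=0$.
For $g\geq1$ we must show that the derivation $X=\partial_s-YD$ annihilates $\Phi_g$. It suffices to show that it annihilates every $M_p$.
By \eqref{eq:dZ}, $(XZ)(r)=Y-\int_0^rZ(u)\,\rmd u$, which vanishes at $r=R$.
Applying $X$ to $Z(R)=0$ thus gives $XR=0$, and then $XZ_{k+1}=-Z_k$ for $k\geq0$. Hence
\[
XM_p=\sum_{k=0}^{p-1}\frac{s^{p-k-1}}{(p-k-1)!}Z_{k+1}-\sum_{k=0}^p\frac{s^{p-k}}{(p-k)!}Z_k=-\frac{s^p}{p!}Z_0=0.\qedhere
\]
\end{proof}

The initial condition is the classical formula of Itzykson \& Zuber \cite[Section 5]{IZ}. We include its short proof.

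\begin{lemma}\label{lem:IZ}
For all $g\geq0$ we have $\Phi_g|_{s=0}=G_g$.
\end{lemma}
\begin{proof}
At $s=0$ we have $Z(r)=r-\sum_kt_kr^k/k!$ and $M_p=Z_{p+1}$.
The first equation of \eqref{eq:Wit} says that $T=\partial_{t_0}-\sum_kt_{k+1}\partial_{t_k}$ sends $G_0$ to $t_0^2/2$ and the other $G_g$ to zero.
The same is true of the $\Phi_g$. Indeed $TZ=-\partial_rZ$, whence $TR=1$, $TZ_k=0$ and $T\Phi_0=Z(0)^2/2=t_0^2/2$.
The homogeneous part of lowest degree of a series annihilated by $T$ does not depend on $t_0$. It therefore suffices to compare $\Phi_g$ and $G_g$ at $t_0=0$.

There $R=0$, $M_0=1-t_1$ and $M_p=-t_{p+1}$ for $p\geq1$.
In genus $0$ both sides vanish, since $\sum d_i=n-3$ forces some $d_i=0$.
In genus $1$ only the numbers $\langle\tau_1^n\rangle_1=(n-1)!/24$ contribute, giving $G_1=-\frac1{24}\log(1-t_1)$.
For $g\geq2$, by the second equation of \eqref{eq:Wit}, summing over all insertions of $\tau_1$ multiplies a term $\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g$ with all $d_i\geq2$ by $(1-t_1)^{2-2g-n}$. The result is $\Phi_g$.
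\end{proof}

\subsection{Proof of Theorem~\ref{thm:gf} for metric maps}

The two lemmas and the uniqueness in \eqref{eq:pde} give $H_g=\Phi_g$. It remains to recognize the moments after the substitution \eqref{eq:times}.
Since $L_0=0$, we have $\partial_{x_0}Z(r)=-1$, so
\begin{equation}\label{eq:dx0}
\partial_{x_0}R=1/Z_1,\qquad Z_1\,\partial_{x_0}Z_k=Z_{k+1}\quad(k\geq1).
\end{equation}
By \eqref{eq:M} this yields $M_0=1/\partial_{x_0}R$ and $M_0\,\partial_{x_0}M_{p-1}=M_p-\frac{s^p}{p!}M_0$. Comparing with \eqref{eq:Mrec}, we find $M_p=M_p^{(\beta)}$.\qed

\section{Comparison with Weil--Petersson volumes}\label{sec:wp}

\subsection{Proof of Theorem~\ref{thm:gf} for hyperbolic surfaces, and of Corollary~\ref{cor:wp}}

For this step we follow \cite[Section 4]{Budd}.
Mirzakhani's formula \cite{Mir2} (for $n=0$, Wolpert's \cite{Wol}) reads
\begin{equation}\label{eq:Mir}
2^{2-2g-n}\,V^{\WP}_{g,n}(L)=2^{g-1}\sum_{m,d_1,\ldots,d_n}\frac{\pi^{2m}}{m!}\langle\kappa_1^m\tau_{d_1}\cdots\tau_{d_n}\rangle_g\prod_{i=1}^n\frac{(L_i^2/4)^{d_i}}{d_i!}.
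\end{equation}
Insertions of $\kappa_1$ amount to a shift of the variables \cite[Theorem 4.1]{MZ}:
\[
\sum_{n,m\geq0}\frac{s^m}{n!\,m!}\sum_{d_1,\ldots,d_n}\langle\kappa_1^m\tau_{d_1}\cdots\tau_{d_n}\rangle_g\,t_{d_1}\cdots t_{d_n}=G_g(t_0+\gamma_0,t_1+\gamma_1,\ldots),
\]
where $\gamma_0=\gamma_1=0$ and $\gamma_k=-(-s)^{k-1}/(k-1)!$ for $k\geq2$.
Thus $F^{\WP}_g$ is obtained from $2^{g-1}G_g$ by the substitution $t_k\mapsto\gamma_k+\sum_ix_i(L_i^2/4)^k/k!$, first with $s$ formal and then with $s=\pi^2$.

By Lemma~\ref{lem:IZ}, $G_g$ is given by \eqref{eq:Phi} with $Z(r)=r-\sum_kt_kr^k/k!$ and $M_p=Z_{p+1}$.
The substitution turns this $Z(r)$ into $e_1(r)-\sum_ix_iI_0(L_i\sqrt r)$, which at $s=\pi^2$ is \eqref{eq:Z} with $\beta=2\pi$.
By \eqref{eq:dx0} and \eqref{eq:Mrec}, $Z_{p+1}=M_p^{\WP}$. This completes the proof of Theorem~\ref{thm:gf}.

The series $\Phi_0$ and $\Phi_1$ involve only $Z$, $R$ and $M_0$, so $F^{(2\pi)}_g=F^{\WP}_g$ for $g\leq1$. Taking $d=n$ and extracting the coefficient of $x_1\cdots x_n$ gives Corollary~\ref{cor:wp}.\qed

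\subsection{Interpretation via boundary divisors}

The following remark is not needed for the proofs, but it explains why genus $0$ and $1$ are special.
Let $\delta$ be the sum of the boundary divisors of $\Mbar_{g,n}$ of the form $\Mbar_{0,|I|+1}\times\Mbar_{g,|J|+1}$, each counted once.
By the standard restriction formulas \cite{AC}, $\delta$ restricts on such a divisor to the sum of the classes $\delta$ of the two factors minus the two $\psi$-classes at the node.
Differentiating in $s$ then shows that the integrals below satisfy \eqref{eq:flow}, so that
\[
v_{g,n}(a)=\int_{\Mbar_{g,n}}\exp\Big(\sum_ia_i\psi_i-s\,\delta\Big).
\]
For $g\leq1$, Mumford's relation reduces to $\kappa_1=\sum_i\psi_i-\delta$ (see \cite{AC}). The exponent is then $\sum_i(a_i-s)\psi_i+s\kappa_1$, and comparison with \eqref{eq:Mir} at $s=\pi^2$ gives Corollary~\ref{cor:wp} once more.
This argument does not provide the bijection with hyperbolic surfaces that is asked for in \cite{Budd}.

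\end{document}
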